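# Model checking fragments of the interval logic HS: the complete tractability border

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the model checking (MC) problem for all 4096 fragments of Halpern and Shoham's interval temporal logic HS, over finite Kripke structures, under homogeneity and the state-based semantics. Seven fragments have MC in PSPACE. Every fragment not contained in one of them is hard for $\mathbf{AEXP}_{pol}$, alternating exponential time with polynomially many alternations. Each of the 668 fragments contained in one of them is complete for one of five classes: coNP, $\mathbf P^{\mathbf{NP}[O(\log^2 n/\log\log n)]}$, $\mathbf P^{\mathbf{NP}[O(\log^2 n)]}$, $\mathbf P^{\mathbf{NP}}$ and PSPACE.

The classification settles two problems left open in Molinari's thesis. MC for the logic of temporal neighbourhood $A\bar A$ is complete for the second of these classes, and MC for $A\bar AB\bar B\bar E$ is $\mathbf{AEXP}_{pol}$-complete already under homogeneity.

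**Keywords:** model checking, interval temporal logic, bounded-query classes, computational complexity.

## 1 Introduction

Formulas of HS [2] are evaluated on intervals, and each of the twelve modalities follows one of Allen's relations. In a finite Kripke structure the intervals are the finite paths. Under *homogeneity*, a proposition letter holds on a path when it holds in all its states. MC in this setting is decidable [3], but it is EXPSPACE-hard already for the fragment $BE$. Bozzelli, Molinari, Montanari, Peron and Sala therefore asked which sets of modalities are tractable [4]. The benchmark is PSPACE, the cost of MC for LTL.

Molinari's thesis [1] collects the answers for many individual fragments. Its last chapter lists two gaps among them.

- MC for $A$, $\bar A$, $A\bar A$, $\bar AB$ and $AE$ lies between $\mathbf P^{\mathbf{NP}[O(\log n)]}$ and $\mathbf P^{\mathbf{NP}[O(\log^2 n)]}$.
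- MC for $A\bar AB\bar B\bar E$ and $A\bar AE\bar B\bar E$ lies between PSPACE and $\mathbf{AEXP}_{pol}$.

In this paper we draw the whole border and close both gaps. A *fragment* is a set of modalities. Its *mirror* is obtained by the exchanges $A\leftrightarrow\bar A$, $L\leftrightarrow\bar L$, $B\leftrightarrow E$, $\bar B\leftrightarrow\bar E$ and $O\leftrightarrow\bar O$. A fragment is *good* if it or its mirror is contained in one of

$$\begin{aligned}
\mathcal G_0&=A\bar AL\bar L\bar B\bar E\bar D, & \mathcal G_1&=A\bar AL\bar LB\bar B,\\
\mathcal G_2&=\bar AL\bar LB\bar B\bar E\bar D\bar O, & \mathcal G_3&=AL\bar LE\bar BDO.
\end{aligned}$$

Since $\mathcal G_0$ is its own mirror, there are seven maximal good fragments.

**Theorem 1.** *Let $\mathcal F$ be a fragment of HS.*

1. *If $\mathcal F$ is not good, its MC problem is $\mathbf{AEXP}_{pol}$-hard. If moreover $\mathcal F$ is disjoint from $\{E,D,O\}$ or from $\{B,D,\bar O\}$, the problem is $\mathbf{AEXP}_{pol}$-complete.*
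2. *If $\mathcal F$ is good and contains one of $\bar B,\bar E,D,\bar D,O,\bar O$, its MC problem is PSPACE-complete.*
3. *Otherwise, up to mirroring, $\mathcal F\subseteq\{A,\bar A,L,\bar L,B\}$. Its MC problem is then complete for*
   - *coNP, if $\mathcal F\subseteq\{B\}$;*
   - *$\mathbf P^{\mathbf{NP}}$, if $A,B\in\mathcal F$;*
   - *$\mathbf P^{\mathbf{NP}[O(\log^2 n)]}$, if $L,B\in\mathcal F$ and $A\notin\mathcal F$;*
   - *$\mathbf P^{\mathbf{NP}[O(\log^2 n/\log\log n)]}$, in the remaining cases.*

| Complexity of MC | Number of fragments | Examples |
|---|---|---|
| coNP-complete | 3 | $B$, $E$ |
| $\mathbf P^{\mathbf{NP}[O(\log^2 n/\log\log n)]}$-complete | 21 | $L$, $A$, $A\bar A$, $\bar AB$ |
| $\mathbf P^{\mathbf{NP}[O(\log^2 n)]}$-complete | 8 | $LB$ |
| $\mathbf P^{\mathbf{NP}}$-complete | 16 | $AB$ |
| PSPACE-complete | 620 | $O$, $\bar AB\bar B\bar E$, $AE\bar BD$ |
| $\mathbf{AEXP}_{pol}$-complete | 352 | $AB\bar E$, $A\bar O$, $A\bar AB\bar B\bar E$ |
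| $\mathbf{AEXP}_{pol}$-hard | 3076 | $BE$, $A\bar AD$, $D\bar D$ |

The class $\mathbf{AEXP}_{pol}$ contains NEXPTIME, so the fragments in the last two rows provably have no polynomial-time algorithm. For the last row, which includes full HS, we prove lower bounds only.

**Organization of the paper.**

- Section 2 fixes the semantics and recalls the results we use.
- Sections 3 and 4 give PSPACE algorithms for $\mathcal G_2$ and $\mathcal G_3$.
- Section 5 proves matching bounds for the two bounded-query classes.
- Sections 6 and 7 prove the remaining lower bounds.
- Section 8 assembles Theorem 1 and derives the corresponding border for HS with regular expressions.
- Sections 9 and 10 discuss related work and conclude.

## 2 Preliminaries

### 2.1 HS over Kripke structures

A *Kripke structure* $\mathcal K=(AP,S,R,\mu,s_0)$ has a finite set of states $S$, a left-total relation $R\subseteq S\times S$, a labelling $\mu:S\to2^{AP}$ and an initial state $s_0$. A *trace* $\rho$ is a non-empty finite path. We write $\mathrm{fst}(\rho)$ and $\mathrm{lst}(\rho)$ for its first and last states, and denote concatenation by juxtaposition.

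Formulas are built from letters with Boolean connectives and modalities $\langle X\rangle$, and $[X]$ abbreviates $\neg\langle X\rangle\neg$. A letter holds on $\rho$ if it labels every state of $\rho$. The formula $\langle X\rangle\psi$ holds on $\rho$ if $\psi$ holds on some trace $\rho'$ such that:

- $\mathrm{fst}(\rho')=\mathrm{lst}(\rho)$ for $X=A$, and $\mathrm{lst}(\rho')=\mathrm{fst}(\rho)$ for $X=\bar A$;
- $\rho'$ is a proper prefix of $\rho$ for $X=B$, and a proper suffix for $X=E$;
- $\rho$ is a proper prefix of $\rho'$ for $X=\bar B$, and a proper suffix for $X=\bar E$.

As in [1, Section 1.3], the other six modalities are given by

$$\langle L\rangle=\langle A\rangle\langle A\rangle,\qquad\langle D\rangle=\langle B\rangle\langle E\rangle,\qquad\langle O\rangle=\langle E\rangle\langle\bar B\rangle,$$
$$\langle\bar L\rangle=\langle\bar A\rangle\langle\bar A\rangle,\qquad\langle\bar D\rangle=\langle\bar B\rangle\langle\bar E\rangle,\qquad\langle\bar O\rangle=\langle B\rangle\langle\bar E\rangle.$$

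The MC problem asks whether $\mathcal K\models\varphi$, that is, whether $\varphi$ holds on every trace that starts in $s_0$. Formulas are given as strings, without sharing of subformulas. Hardness refers to polynomial-time many-one reductions. The class $\mathbf P^{\mathbf{NP}[q(n)]}$ consists of the problems decidable in polynomial time with $q(n)$ adaptive NP queries.

**Proposition 2** (known results).

1. *MC is coNP-complete for the empty fragment, for $B$ and for $E$* [1, Section 4.1.3].
2. *MC is $\mathbf P^{\mathbf{NP}}$-complete for $AB$, $A\bar AB$ and their mirrors* [1, Sections 5.2 and 5.4].
3. *MC is in PSPACE for $A\bar A\bar B\bar E$, $A\bar AB\bar B$ and $A\bar AE\bar E$* [1, Sections 2.5 and 4.1].
4. *MC is PSPACE-hard for $D$* [1, Appendix A.5].
5. *MC is in $\mathbf{AEXP}_{pol}$ for $A\bar AB\bar B\bar E$ and its mirror* [1, Section 7.3].

### 2.2 Endpoint tests

Our algorithms work on arbitrary labelled graphs, left-total or not. Let $J(\psi)$ be the set of pairs $(s,t)$ such that some trace from $s$ to $t$ satisfies $\psi$. The *endpoint problem* asks whether $(s,t)\in J(\psi)$. We have $\mathcal K\models\varphi$ iff $J(\neg\varphi)$ contains no pair $(s_0,t)$. Reversing the edges and mirroring the formula transposes $J$, so an algorithm for $J$ also handles the mirror fragment.

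We call $A,\bar A,L,\bar L$ the *neighbourhood modalities*. A formula $\langle A\rangle\chi$ or $\langle L\rangle\chi$ is equivalent to a *test* "$\mathrm{lst}\in Y$" with $Y\subseteq S$. For $L$, the set $Y$ is closed under predecessors. Likewise, $\langle\bar A\rangle\chi$ and $\langle\bar L\rangle\chi$ are equivalent to tests "$\mathrm{fst}\in Y$", and for $\bar L$ the set $Y$ is closed under successors. In each case $Y$ is computable from $J(\chi)$ in polynomial time. Replacing these subformulas from the inside out gives the following.

**Lemma 3.** *Suppose that the endpoint problem is in PSPACE for the formulas of $\mathcal F$ with tests of the corresponding kinds in place of the neighbourhood modalities. Then MC is in PSPACE for $\mathcal F$ and its mirror.*

### 2.3 Pinned formulas

In all lower bounds we use one letter $n_s$ for each state $s$, true in every state except $s$. For $T\subseteq S$ put

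$$\mathrm{vis}(T)=\bigvee_{s\in T}\neg n_s,\qquad\mathrm{only}(T)=\neg\mathrm{vis}(S\setminus T).$$

These propositional formulas say that the trace visits $T$, and that it stays within $T$. A formula is *pinned* if there are given states $s,t$ such that every trace satisfying it runs from $s$ to $t$.

**Lemma 4.** *Consider graphs in which every state has a successor and a predecessor. Deciding whether some trace satisfies a pinned formula $\psi$ of $\mathcal F$ reduces to the complement of MC, both for $\mathcal F$ and for its mirror.*

*Proof.* Check $\neg\psi$ with initial state $s$. For the mirror, reverse the edges, mirror $\neg\psi$, and take $t$ as the initial state. ∎

All classes for which we prove hardness are closed under complement, so the complementation is harmless.

## 3 PSPACE MC algorithm for $\bar AL\bar LB\bar B\bar E\bar D\bar O$

By Lemma 3, we may consider formulas built with $B,\bar B,\bar E$ from letters, arbitrary tests $\mathrm{fst}\in Y$, and tests $\mathrm{lst}\in Y$ with $Y$ closed under predecessors. Such formulas lose track of the last state once the trace has stayed long enough in a strongly connected component (SCC). This gives a polynomial small-model property.

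For $P\subseteq AP$, let $\mathcal K_P$ be the subgraph induced by the states whose label contains $P$. With each position of a trace associate the pair $(P,C)$, where $P$ is the set of letters true on the prefix ending there and $C$ is the SCC of the current state in $\mathcal K_P$. A *phase* is a maximal block of consecutive positions with the same pair.

The set $P$ can only shrink along a trace. While it is constant, the trace cannot return to an SCC that it has left. Hence there are at most $(|AP|+1)|S|$ phases.

**Definition 5** (Profile). For $k\ge1$, the *$k$-profile* of a trace lists, for each phase in order, its set $P$ and its first $k$ states (all of them, if there are fewer). We write $\rho\approx_k\rho'$ if the $k$-profiles coincide.

The profile determines the first state of the trace and the pair $(P,C)$ of every phase. Put $N_k=(|AP|+1)\,|S|\,(k+|S|)$.

**Lemma 6.** *Let $\rho\approx_k\rho'$, and let $u$ be non-empty.*

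1. *If $u\rho$ is a trace, then $u\rho\approx_ku\rho'$.*
2. *If $\mathrm{lst}(\rho)=\mathrm{lst}(\rho')$ and $\rho u$ is a trace, then $\rho u\approx_k\rho'u$.*
3. *If $\rho u$ is a trace, then $\rho u\approx_k\rho'u'$ for some non-empty $u'$.*
4. *If $k\ge2$, every proper prefix of $\rho$ is $\approx_{k-1}$-equivalent to a proper prefix of $\rho'$.*
5. *$\rho$ is $\approx_k$-equivalent to a trace of length at most $N_k$ with the same last state.*

*Proof.* (1) Let $Q$ be the set of letters true on $u$. In $u\rho$, the positions of an old phase with pair $(P,C)$ all receive the pair $(P\cap Q,C')$, where $C'$ is the SCC of $\mathcal K_{P\cap Q}$ containing $C$. So the new phases arise by merging consecutive phases of $u$ and of $\rho$, in the same pattern for $\rho$ and $\rho'$. The first $k$ states of a concatenation are determined by the first $k$ states of its parts.

(2) The appended positions receive the same pairs in both traces, and the same remark on concatenation applies.

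(3) If the last states coincide, use (2). Otherwise both last phases have at least $k$ states, and they have the same pair $(P,C)$. Extend $\rho'$ inside $C$ until it reaches $\mathrm{lst}(\rho)$. This leaves its profile unchanged. Now use (2).

(4) Suppose that the prefix ends at the $o$-th position of phase $i$. Cut $\rho'$ at position $\min(o,k-1)$ of its phase $i$. The two prefixes have the same $(k-1)$-profile. To see that the new prefix is proper, only the case of the last phase needs attention. If that phase has length $\ell$ in $\rho$, then $o<\ell$, and in $\rho'$ it has length at least $\min(\ell,k)>\min(o,k-1)$.

(5) In each phase with more than $k$ states, replace the part from the $k$-th state to the last state by a shortest path inside the SCC of the phase. The profile and the last state of every phase are preserved. ∎

**Theorem 7.** *MC for $\mathcal G_2$ and its mirror is in PSPACE. For the formulas of this section that contain neither $\bar B$ nor $\bar E$, the endpoint problem is in NP.*

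*Proof.* We claim that $\approx_k$-equivalent traces agree on all formulas with fewer than $k$ nested occurrences of $B$. They agree on letters and on first states. Their last states are reachable from each other, so they agree on the permitted tests $\mathrm{lst}\in Y$. The inductive steps for $\bar E$, $\bar B$ and $B$ are items (1), (3) and (4) of Lemma 6.

Given $\psi$, take $k=|\psi|+1$. By (5), the endpoint problem needs only traces of length at most $N_k$. By (5) and (1), modality $\bar B$ needs only extensions of length at most $N_k$. By (5) and (2), so does $\bar E$. Direct recursive evaluation then handles traces of length at most $(|\psi|+1)N_k$ and runs in polynomial space. Lemma 3 gives the first assertion.

Without $\bar B$ and $\bar E$, guess a trace of length at most $N_k$ and tabulate all subformulas on all its prefixes. ∎

## 4 PSPACE MC algorithm for $AL\bar LE\bar BDO$

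By Lemma 3, we may fix a formula $\psi$ built with $E,D,\bar B$ from *atoms*. An atom is a letter, an arbitrary test $\mathrm{lst}\in Y$, or a test $\mathrm{fst}\in Y$ with $Y$ closed under successors. We scan a trace from left to right and maintain a short description of all its suffixes.

Both $E$ and $D$ delete at least one state on the left. We first move this counting into the atoms. For an occurrence $\theta$ of a subformula of $\psi$, let $h(\theta)$ be the number of modalities $E$ and $D$ strictly above it. Say that $\theta^*$ holds on $\rho$ if $|\rho|>h(\theta)$ and $\theta$ holds on $\rho$ with its first $h(\theta)$ states deleted. Then $\psi^*$ is $\psi$, and the definitions give:

- $(\chi_1\vee\chi_2)^*$ is equivalent to $\chi_1^*\vee\chi_2^*$;
- $(\neg\chi)^*$ holds on $\rho$ iff $|\rho|>h(\chi)$ and $\chi^*$ fails on $\rho$;
- $(\langle E\rangle\chi)^*$ holds on $\rho$ iff $\chi^*$ holds on a suffix of $\rho$;
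- $(\langle D\rangle\chi)^*$ holds on $\rho$ iff $\chi^*$ holds on a suffix of a proper prefix of $\rho$;
- $(\langle\bar B\rangle\chi)^*$ holds on $\rho$ iff $|\rho|>h(\chi)$ and $\chi^*$ holds on a proper right extension of $\rho$.

Here and in the rest of this section, a suffix need not be proper.

**Definition 8** (Type and row). The *$\theta$-type* of $\rho$ consists of $\min(|\rho|,|\psi|)$ and the truth values of $\eta^*$ on $\rho$. Here $\eta$ ranges over the atoms, $E$-formulas and $D$-formulas occurring in $\theta$, including $\theta$ itself if it has one of these forms.

The *$\theta$-row* of $\rho$ consists of $\mathrm{lst}(\rho)$ and the sequence of $\theta$-types of the suffixes of $\rho$, from the longest to the shortest, with consecutive repetitions removed.

Along the suffixes, the truncated length changes fewer than $|\psi|$ times. The value for an $E$- or $D$-formula changes at most once. The value for an atom changes at most twice; for $\mathrm{fst}\in Y$ this uses closure under successors. So a row has $O(|\psi|)$ entries.

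The rows of the suffixes of $\rho$ are exactly the non-empty tails of the row of $\rho$. If $\chi$ occurs in $\theta$, the $\chi$-row is obtained from the $\theta$-row by projecting and removing repetitions.

**Lemma 9.** *Given the $\theta$-row of a trace $\rho$, one can compute in polynomial space:*

1. *the truth value of $\theta^*$ on $\rho$;*
2. *the $\theta$-type of $\rho s$, for any successor $s$ of $\mathrm{lst}(\rho)$;*
3. *the $\theta$-row of $\rho s$.*

*Proof.* We use induction on $\theta$. For every $\theta$, item (3) follows from item (2). Apply (2) to each tail of the row, append the type of the one-state trace $s$, and remove repetitions. The type of $s$ is immediate, since all its $E$- and $D$-components are false.

In (2), the length is updated directly, and the components for proper subformulas come from the inductive hypothesis. It remains to update the component for $\theta$, if there is one.

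- *$\theta$ is an atom.* If $|\rho s|\le h(\theta)$, the new value is false. If $|\rho s|=h(\theta)+1$, it is the value of $\theta$ on $s$. Otherwise, for a letter we conjoin the old value with its value in $s$, a first-state test keeps its value, and a last-state test is evaluated in $s$.
- *$\theta=\langle E\rangle\chi$.* Compute the $\chi$-row of $\rho s$ and check whether $\chi^*$ holds on one of its tails.
- *$\theta=\langle D\rangle\chi$.* The new value is true iff the old one is, or $\chi^*$ holds on a tail of the $\chi$-row of $\rho$.

For (1), the value is stored in the first entry of the row when $\theta$ is an atom, an $E$-formula or a $D$-formula. The Boolean cases follow from the inductive hypothesis. For $\theta=\langle\bar B\rangle\chi$, first check $|\rho|>h(\chi)$. Then decide whether one or more applications of (3) for $\chi$ lead to a row on which $\chi^*$ holds. This is reachability in a graph whose vertices have polynomial size, and Savitch's algorithm solves it. Strings that are not rows of traces are unreachable from a genuine row, so they do not affect the answer.

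Each level of the recursion adds an amount of space bounded by a fixed polynomial, and there are at most $|\psi|$ levels. ∎

**Theorem 10.** *MC for $\mathcal G_3$ and its mirror is in PSPACE.*

*Proof.* We have $(s,t)\in J(\psi)$ iff, from the $\psi$-row of $s$, one can reach a row with last state $t$ on which $\psi^*$ holds. Apply Lemma 9, Savitch's algorithm and Lemma 3. ∎

## 5 The fragments in bounded-query classes

### 5.1 MC algorithms

We use the standard census argument [14, 15].

**Lemma 11.** *A problem decidable in polynomial time with $r(n)\ge1$ rounds of parallel NP queries is in $\mathbf P^{\mathbf{NP}[O(r(n)\log n)]}$.*

*Proof.* Let $c_i$ be the number of positive answers in round $i$. Given $c_1,\dots,c_{j-1}$, an NP machine can reconstruct the first $j-1$ rounds: in round $i$ it guesses $c_i$ positive queries together with their witnesses. So "$c_j\ge c$" is an NP question, and binary search finds $c_j$ with $O(\log n)$ queries. One final query determines acceptance. ∎

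**Theorem 12.** *MC is in $\mathbf P^{\mathbf{NP}[O(\log^2n/\log\log n)]}$ for $A\bar AL\bar L$ and $\bar A\bar LB$. It is in $\mathbf P^{\mathbf{NP}[O(\log^2n)]}$ for $\bar AL\bar LB$. The same holds for the mirrors.*

*Proof.* Let $n$ be the input size. Form a tree with a root and one further node for each occurrence of a neighbourhood modality in $\varphi$. The *body* $\chi_v$ of a node $v$ is the argument of its modality, and the body of the root is $\neg\varphi$. The children of $v$ are the outermost neighbourhood modalities in $\chi_v$. We compute $J(\chi_v)$ for every $v$. For a node other than the root, this gives the set $Y_v$ of its test.

Fix an integer $\lambda\ge2$. A node whose subtree has $m$ nodes has *level* $\lfloor\log_\lambda m\rfloor$. A child is *heavy* if it has the level of its parent. Each node has fewer than $\lambda$ heavy children. We treat the levels in increasing order, with one round of queries for each.

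*The first two fragments.* Take $\lambda=\max(2,\lceil\log n\rceil)$. On traces from $s$ to $t$, every child of $v$ can be replaced by a truth value that depends only on $s$ or on $t$. This is clear without $B$. In $\bar A\bar LB$ it holds because all children test the first state, which prefixes share.

For each node $v$ of the current level and each pair $(s,t)$, substitute the known values of the children of lower level. Then ask the endpoint problem for *every* assignment of truth values to the heavy children. These are NP queries by Theorem 7, and there are at most $n^32^\lambda=n^{O(1)}$ of them. Afterwards, evaluate the nodes of the level bottom-up by looking up the answers for the correct assignments. There are $O(\log n/\log\log n)$ levels, so Lemma 11 gives the bound.

*The third fragment.* Take $\lambda=2$. There are $O(\log n)$ levels, and each node has at most one heavy child $u$. Replace the other children by their known tests. If $u$ tests the first state, try both truth values as above.

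Suppose that $u$ is an $L$-node. Let $\mathrm{Pre}(e)$ be the set of states that can reach $e$, and $\mathrm{Post}(e)$ the set of states reachable from $e$. Both are empty for a dummy symbol $e=\bot$. For all $e,e'\in S\cup\{\bot\}$, ask the endpoint problem for all pairs of states in the subgraph induced by $\mathrm{Pre}(e)\cup\mathrm{Post}(e')$, with $u$ replaced by $\mathrm{lst}\in\mathrm{Pre}(e)$. These are polynomially many NP queries, again by Theorem 7.

In the bottom-up evaluation, once $Y_u$ is known, keep the pairs with $e\in Y_u\cup\{\bot\}$ and $e'\notin Y_u$. Since $Y_u$ is closed under predecessors, it agrees with $\mathrm{Pre}(e)$ on each retained subgraph. Every trace consists of states in $Y_u$ followed by states outside $Y_u$, so it lies in a retained subgraph. A formula with tests and modality $B$ alone has the same value on a trace in any subgraph containing it. Hence the retained positive answers give exactly $J(\chi_v)$. Apply Lemma 11. ∎

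### 5.2 Hardness of MC for $L$ and $LB$

**Theorem 13.** *MC is hard for $\mathbf P^{\mathbf{NP}[O(\log^2n/\log\log n)]}$ for the fragment $L$. It is hard for $\mathbf P^{\mathbf{NP}[O(\log^2n)]}$ for the fragment $LB$. The same holds for the mirrors.*

*Proof.* Fix a polynomial-time machine with a SAT oracle and an input of sufficiently large length $n$. Put $b=\lceil\log n\rceil$. By clocking and padding, assume that the machine asks exactly $(d-1)b$ queries whatever the answers. Here $d=O(\log n/\log\log n)$ in the first case and $d=O(\log n)$ in the second.

*A normal form.* We follow Krentel [16]. Write $x\in\{0,1\}^{db}$ as $d$ blocks $x^1,\dots,x^d$ of $b$ bits, and read each block as a number. Call $x$ *feasible* if, when the first $d-1$ blocks are used as oracle answers,

- every query answered positively is satisfiable, and
- $x^d=0$ unless the machine accepts.

The zero string is feasible. The lexicographically greatest feasible string $m$ begins with the correct answers, so the machine accepts iff $m^d>0$. By maximality,

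$$x\text{ feasible and }x^j\ge m^j\text{ for all }j<r\quad\Longrightarrow\quad x^r\le m^r.\tag{$*$}$$

By the Cook–Levin theorem, we can build in polynomial time a Boolean formula $\Gamma(x,z)$ such that $x$ is feasible iff $\exists z\,\Gamma(x,z)$.

*The graph.* For $1\le r\le d$, layer $r$ consists of

$$V_r=\{v_{r,u}:0\le u<2^b\},\qquad Z_r=\{z_{r,\xi}:\xi\text{ a variable of }\Gamma\}.$$

Let $V_0$ consist of one further state. Every state has a self-loop, and there are edges from all of $V_r\cup Z_r$ to all of $Z_r\cup V_{r-1}$. The only state of $V_r$ reachable from $v_{r,u}$ is $v_{r,u}$ itself.

For a Boolean formula $G$, let $G^{(r)}$ be the result of replacing each variable $\xi$ by $\mathrm{vis}(z_{r,\xi})$. Thus the states that a trace visits in $Z_r$ encode an assignment. For ${\sim}\in\{\ge,>\}$ put

$$W_r^\sim=\Gamma^{(r)}\wedge\bigvee_u\big(\mathrm{vis}(v_{r,u})\wedge(x^r\sim u)^{(r)}\big).$$

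*The fragment $L$.* Let $V_{r,k}$ be the set of states $v_{r,u}$ such that bit $k$ of $u$ is 1. Define

$$T_r^\sim=\langle L\rangle\Big(W_r^\sim\wedge\neg\mathrm{vis}(V_{r-1})\wedge\bigwedge_{j<r}\ \bigwedge_{k\le b}\big(\mathrm{Bit}_{j,k}\to(x^j_k)^{(r)}\big)\Big),$$
$$\mathrm{Bit}_{r,k}=\langle L\rangle\big(\mathrm{only}(V_{r,k})\wedge T_r^\ge\wedge\neg T_r^>\big).$$

We prove two claims by induction on $r$.

- On a trace ending in $v_{r,u}$, the formula $T_r^\sim$ holds iff $m^r\sim u$.
- On a trace ending in a layer $r'>r$, the formula $\mathrm{Bit}_{r,k}$ holds iff $m^r_k=1$.

A witness for $T_r^\sim$ must visit $v_{r,u}$ and end in layer $r$. It encodes a feasible $x$ with $x^r\sim u$. By the inductive hypothesis, $x^j\ge m^j$ bitwise for all $j<r$. So $(*)$ gives $m^r\sim u$. Conversely, if $m^r\sim u$, take a satisfying assignment with $x=m$. The trace that starts in $v_{r,u}$ and visits the states $z_{r,\xi}$ of the true variables is a witness. The second claim follows, since all of $V_r$ is reachable and $T_r^\ge\wedge\neg T_r^>$ singles out $u=m^r$.

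Let $t_r$ be the largest size of a formula of stage $r$. For a polynomial $p=p(n)$ we have $t_r\le p+2b\sum_{j<r}t_j$. Hence $t_d\le p\,(2b+1)^{d-1}$, which is polynomial because $d\log b=O(\log n)$. The pinned formula $\mathrm{only}(v_{d,0})\wedge T_d^>$ holds on some trace iff the machine accepts.

*The fragment $LB$.* One subformula can now check a whole block. Define

$$U_r=\langle L\rangle\Big(W_r^>\wedge\bigwedge_{j<r}\langle B\rangle\big(H_{r,j}\wedge\neg U_j\big)\Big),$$
$$H_{r,j}=\neg\mathrm{vis}(Z_j\cup V_{j-1})\wedge\bigvee_u\big(\mathrm{vis}(v_{j,u})\wedge(x^j=u)^{(r)}\big).$$

We claim that $U_r$ holds on a trace ending in $v_{r,u}$ iff $m^r>u$. Consider a witness, and let $x$ be the string it encodes in $Z_r$. A prefix satisfying $H_{r,j}$ contains all the visits of the witness to $Z_r$, and it ends in $v_{j,x^j}$. By induction, $\neg U_j$ there means $x^j\ge m^j$. So $(*)$ gives $m^r\ge x^r>u$. Conversely, take the witness used above and continue it through $v_{r-1,m^{r-1}},\dots,v_{1,m^1}$ to $V_0$.

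Now $|U_r|\le p+\sum_{j<r}|U_j|$, so $|U_d|\le p\,2^{d-1}$. This is polynomial for $d=O(\log n)$. The pinned formula is $\mathrm{only}(v_{d,0})\wedge U_d$.

In both cases Lemma 4 completes the proof. ∎

## 6 PSPACE-hardness and $\mathbf{AEXP}_{pol}$-hardness of MC

We group the modalities by what they can do at each end of a trace.

| | Left end | Right end |
|---|---|---|
| Inspect the end state | $\mathrm{Look}_\ell=\{\bar A,B,\bar O\}$ | $\mathrm{Look}_r=\{A,E,O\}$ |
| Shorten the trace | $\mathrm{Cut}_\ell=\{E,D,O\}$ | $\mathrm{Cut}_r=\{B,D,\bar O\}$ |
| Extend the trace | $\mathrm{Grow}_\ell=\{\bar E,\bar D,\bar O\}$ | $\mathrm{Grow}_r=\{\bar B,\bar D,O\}$ |

We reduce from the truth problem for sentences

$$Q_1f_1\cdots Q_mf_m\ \ \forall a,b\in\{0,1\}^N\ \ \theta.\tag{$\dagger$}$$

Here $Q_j\in\{\exists,\forall\}$, each $f_j$ ranges over the functions $\{0,1\}^N\to\{0,1\}$, and $N$ is unary. The matrix $\theta$ is a Boolean formula in the bits of $a$ and $b$ and the values $f_j(a)$ and $f_j(b)$. For $N=0$ this is QBF.

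**Lemma 14.** *The truth problem for $(\dagger)$ is $\mathbf{AEXP}_{pol}$-hard.*

*Proof.* The following alternating multi-tiling problem is $\mathbf{AEXP}_{pol}$-complete [1, Section 7.3.3]. An instance gives an even unary number $n$, a set $\Delta$ with subsets $\Delta_0$ and $\Delta_{acc}$, and relations $H,V,M\subseteq\Delta^2$. Words $w_1,\dots,w_n\in\Delta_0^{2^n}$ are quantified alternately, starting with $\forall$. The condition on them is that there are maps $g_1,\dots,g_n:[0,2^n)^2\to\Delta$ such that:

- $g_i$ has first row $w_i$, and respects $H$ and $V$ on horizontally and vertically adjacent cells;
- $(g_i(c),g_{i+1}(c))\in M$ for every cell $c$ and every $i<n$;
- some cell in the last row of $g_n$ carries an element of $\Delta_{acc}$.

We may assume $\Delta_0\ne\emptyset$. Take $N=2n$, so that addresses are cells. Encode each $w_i$ by the values of a block of Boolean functions on the first row, through a fixed surjection onto $\Delta_0$. Encode the maps $g_i$ similarly, by existentially quantified functions. Add $n$ existential functions whose values at address 0 name the accepting column. Each requirement concerns at most two addresses and has a Boolean formula of polynomial size. ∎

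**Theorem 15.**

1. *MC is PSPACE-hard for each of the fragments $\bar B$, $\bar E$, $\bar D$, $O$, $\bar O$.*
2. *If $\mathcal F$ meets $\mathrm{Look}_r$, $\mathrm{Cut}_r$ and $\mathrm{Grow}_\ell$, then MC is $\mathbf{AEXP}_{pol}$-hard for $\mathcal F$ and its mirror.*

*Proof.* Fix a sentence $(\dagger)$ and a modality $G\in\mathrm{Grow}_\ell$. We prepend one word for each function, and then a word for the pair $(a,b)$. Every word will denote a function, so no check of well-formedness is needed.

*The graph.* Put $T=m+N+3$. There is a *spine* $u_{-3T}\to\dots\to u_{2T}$, and there are *zones*

$$Z_j=\{c^j_{i,\beta}:1\le i\le N,\ \beta\in\{0,1\}\}\cup\{\mathbf 0^j,\mathbf 1^j\}\qquad(1\le j\le m),$$
$$Z_{m+1}=\{\hat a_1,\dots,\hat a_N,\hat b_1,\dots,\hat b_N\}.$$

For each zone, add all edges from $\{u_{-j}\}\cup Z_j$ to $Z_j\cup\{u_{-j+1}\}$. Give every state a self-loop. The visits of a trace to $Z_j$ form a contiguous, possibly empty word $w_j$.

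For $i<k$, let $\mathrm{span}(i,k)$ say that the trace visits $u_i$ and $u_k$, and visits only states that lie on paths from $u_i$ to $u_k$. This propositional formula holds exactly on the traces from $u_i$ to $u_k$.

*Quantifiers.* Put $\epsilon=0,1,-1$ for $G=\bar E,\bar D,\bar O$, respectively. Define

$$\gamma_j=\mathrm{span}(-j,T+\epsilon j)\quad(0\le j\le m),\qquad\gamma_{m+1}=\mathrm{span}(-2T,T+\epsilon(m+1)).$$

Start from a trace satisfying $\gamma_{j-1}$, and consider its $G$-successors that satisfy $\gamma_j$. Any movement of the right end stays on the positive part of the spine. So these successors keep $w_1,\dots,w_{j-1}$, while $w_j$ ranges over all of $Z_j^*$.

Put $Q_{m+1}=\forall$. Given a matrix $\Phi_{m+2}$, define

$$\Phi_j=\begin{cases}\langle G\rangle(\gamma_j\wedge\Phi_{j+1})&\text{if }Q_j=\exists,\\ [G](\gamma_j\to\Phi_{j+1})&\text{if }Q_j=\forall.\end{cases}$$

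The pinned formula $\gamma_0\wedge\Phi_1$ then quantifies over $w_1,\dots,w_{m+1}$ with the quantifiers $Q_1,\dots,Q_{m+1}$.

For $N=0$, let the matrix be $\theta$ with each $f_j$ replaced by $\mathrm{vis}(\mathbf 1^j)$. The only modality used is $G$, so Lemma 4 proves (1).

*Reading a function.* For (2), take $G\in\mathcal F$ and $X\in\mathcal F\cap\mathrm{Look}_r$. For a zone state $s$, put $\mathrm{last}(s)=\langle X\rangle\mathrm{only}(s)$. On a trace that starts on the spine, this holds iff the trace ends in $s$. For $X=O$ this uses the self-loop at $s$.

Assume first that $B\in\mathcal F$. Let the bit $a_i$ be the truth value of $\alpha_i=\mathrm{vis}(\hat a_i)$. For $j\le m$, define $\sigma_0=\top$ and

$$\sigma_i=\langle B\rangle\Big(\sigma_{i-1}\wedge\big((\alpha_i\wedge\mathrm{last}(c^j_{i,1}))\vee(\neg\alpha_i\wedge\mathrm{last}(c^j_{i,0}))\big)\Big),$$
$$\mathrm{val}_{j,a}=\langle B\rangle\Big(\mathrm{last}(\mathbf 1^j)\wedge\sigma_N\wedge\neg\langle B\rangle\big(\mathrm{last}(\mathbf 0^j)\wedge\sigma_N\big)\Big).$$

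Every prefix selected here ends in $Z_j$. It therefore contains all of $w_{m+1}$, and each $\alpha_i$ keeps its value. By induction, $\sigma_i$ says that $c^j_{1,a_1}\cdots c^j_{i,a_i}$ is a subsequence of the current trace without its last state.

So $\mathrm{val}_{j,a}$ holds iff $c^j_{1,a_1}\cdots c^j_{N,a_N}$ embeds in $w_j$ and the first symbol $\mathbf 0^j$ or $\mathbf 1^j$ after its leftmost embedding is $\mathbf 1^j$. In this way every word $w_j$ defines a function of $a$.

Every function $f$ arises from some word. For bit strings $y$ of length at most $N$, put

$$t(y)=\begin{cases}\mathbf 0^j\text{ or }\mathbf 1^j,\text{ according to }f(y),&\text{if }|y|=N,\\ c^j_{i,0}\;t(y0)\;c^j_{i,1}\;t(y1),&\text{if }|y|=i-1<N.\end{cases}$$

The word $t(y0)$ does not contain $c^j_{|y|+1,1}$. Hence, in $t(\varepsilon)$, the leftmost embedding of $c^j_{1,a_1}\cdots c^j_{i,a_i}$ ends just before $t(a_1\cdots a_i)$. Thus $t(\varepsilon)$ defines $f$.

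Define $\mathrm{val}_{j,b}$ in the same way from the states $\hat b_i$. The matrix is $\theta$, with these formulas substituted for the bits and the function values. The resulting formula $\gamma_0\wedge\Phi_1$ has polynomial size, and it holds on some trace iff $(\dagger)$ is true.

*Replacing $B$.* If $B\notin\mathcal F$, take $C\in\mathcal F\cap\{D,\bar O\}$. Put $\delta=1$ for $D$ and $\delta=-1$ for $\bar O$. In the matrix, replace each $\langle B\rangle\chi$ at nesting depth $h$, where $1\le h\le N+2$, by

$$\langle C\rangle\big(\mathrm{vis}(u_{-2T+\delta h})\wedge\neg\mathrm{vis}(u_{-2T+\delta h-1})\wedge\chi\big).$$

The guard makes the left end move by one spine state, in the direction in which $C$ moves it. The left end always stays before $u_{-T}$, hence before all zones. On the part of the trace from $u_{-T}$ onwards, the guarded modality selects exactly the proper prefixes. So the truth value of the matrix is unchanged. Lemma 4 completes the proof. ∎

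## 7 EXPSPACE-hardness of MC for $A\bar AD$ and $D\bar D$

We use the following EXPSPACE-complete tiling problem [1, Section 2.4]. An instance gives a set $\Delta$ of dominoes, horizontal and vertical matching relations $H,V\subseteq\Delta^2$, an initial and a final domino, and a unary number $n\ge2$. Put $W=2^n$. The question is whether some finite grid of width $W$ has a tiling that respects $H$ and $V$, starts with the initial domino and ends with the final one.

**Theorem 16.** *Suppose that $\mathcal F$ contains $D$, or both $B$ and $E$. Then MC for $\mathcal F$ is EXPSPACE-hard in each of the following cases:*

1. *$\mathcal F$ meets both $\{\bar A,B\}$ and $\{A,E\}$;*
2. *$\mathcal F$ contains $\bar D$, or both $\bar B$ and $\bar E$.*

*Proof.* We express everything except the vertical requirement with $D$ alone. The two cases differ only in how they express that requirement.

*The graph.* A *gadget* has the following layers, in order:

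- a domino layer $\Delta\cup\{*\}$, where $*$ is a wildcard;
- a digit layer $\{0,1,2\}$;
- a layer with a single state $e$;
- for $k=0,\dots,n-1$, a bit layer of states $(k,\beta,\phi)$ with $\beta,\phi\in\{0,1\}$, where $\phi=1$ if $k=0$.

Consecutive layers are fully connected, with one exception. An edge $(k,\beta,\phi)\to(k+1,\beta',\phi')$ requires that $\phi'=1$ iff $\phi=1$ and $\beta=0$.

A *cell* is a path through all the layers. It carries a domino, a digit $g$ and an address $a<W$, whose bits are the values $\beta$, least significant first. Its *number* is $gW+a$. In bit layer $k$ we have $\phi=1$ iff $2^k$ divides $a$.

Take three copies $S_0,S_1,S_2$ of the gadget. Connect the last layer of $S_c$ to the first layer of $S_{c+1}$, with indices modulo 3. Add a state $\triangleright$ with edges to all first layers and a state $\triangleleft$ with edges from all last layers. Only these two states have self-loops.

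*Local conditions.* A trace is *framed* if it satisfies $\langle D\rangle\mathrm{vis}(\triangleright)\wedge\langle D\rangle\mathrm{vis}(\triangleleft)$. It then consists of at least two copies of $\triangleright$, a non-empty sequence of cells, and at least two copies of $\triangleleft$.

A trace that stays in $S_c\cup S_{c+1}$, and visits the first layer of $S_c$ and the last layer of $S_{c+1}$, consists of exactly two cells. This condition is propositional, and the contents of the two cells can be read with $\mathrm{vis}$. So $[D]$ can impose any Boolean condition on all pairs of consecutive cells of a framed trace.

Similarly, a trace that stays in $\{\triangleright\}\cup S_c$ and visits both $\triangleright$ and the last layer of $S_c$ contains just the first cell. So $\langle D\rangle$ can read the contents of the first cell, and symmetrically those of the last.

We obtain two $D$-formulas of polynomial size.

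- $\mathrm{Seq}$ says that the trace is framed and that cell numbers increase by one modulo $3W$.
- $\mathrm{Til}$ adds that $*$ does not occur, that the first cell has number 0 and the initial domino, and that the last cell has address $W-1$ and the final domino. It also says that consecutive cells respect $H$ unless the first of them has address $W-1$.

The formula $\mathrm{Til}$ is pinned. It remains to say that cells at distance $W$ respect $V$. We index the cells of a trace satisfying $\mathrm{Til}$ by $0,1,2,\dots$

*Case (1).* Choose $X\in\mathcal F\cap\{\bar A,B\}$ and $X'\in\mathcal F\cap\{A,E\}$. The formula

$$\mathrm{ends}(P,Q)=\langle X\rangle\mathrm{only}(P)\wedge\langle X'\rangle\mathrm{only}(Q)\wedge\langle D\rangle\top$$

holds iff the trace has length at least 3, starts in $P$ and ends in $Q$. Below, each set of states is taken in all three copies.

Let $M_{k,\beta}$ be the set of states $(k,\beta,1)$. Define

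$$\eta_k=\mathrm{ends}(M_{k,0},M_{k,0})\vee\mathrm{ends}(M_{k,1},M_{k,1}),$$
$$\Lambda_{n-2}=\eta_{n-2},\qquad\Lambda_k=\eta_k\wedge\langle D\rangle\Lambda_{k+1}\quad(0\le k<n-2).$$

A subtrace satisfies $\eta_k$ iff it runs from bit layer $k$ of a cell $x$ to bit layer $k$ of a cell $y>x$, where $2^k\mid x$ and $2^{k+1}\mid y-x$. We claim that such a subtrace satisfies $\Lambda_k$ iff

$$y-x\ge W-2^{k+1}.$$

For $k=n-2$ both conditions hold. Let $k<n-2$. The interior of the subtrace contains bit layer $k+1$ of exactly the cells in $[x,y)$. The least and greatest multiples of $2^{k+1}$ in this range differ by $y-x-2^{k+1}$. Moreover, $W-2^{k+2}$ is a positive multiple of $2^{k+2}$. By induction, $\langle D\rangle\Lambda_{k+1}$ therefore holds iff $y-x-2^{k+1}\ge W-2^{k+2}$. This proves the claim.

Let $\mathrm{Dig}$ be the set of digit states, and put

$$\Lambda_e=\mathrm{ends}(e,e)\wedge\langle D\rangle\Lambda_0,\qquad\Lambda_g=\mathrm{ends}(\mathrm{Dig},\mathrm{Dig})\wedge\langle D\rangle\Lambda_e.$$

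Each step back to an earlier layer adds one to the required distance. So $\Lambda_e$ requires $y-x\ge W-1$, and $\Lambda_g$ requires $y-x\ge W$. On a subtrace between two domino states, $\langle D\rangle\Lambda_e$ means distance at least $W$, and $\langle D\rangle\Lambda_g$ means distance at least $W+1$. The vertical requirement is therefore

$$\mathrm{Vert}=\neg\langle D\rangle\Big(\langle D\rangle\Lambda_e\wedge\neg\langle D\rangle\Lambda_g\wedge\bigvee_{(d,d')\in\Delta^2\setminus V}\mathrm{ends}(d,d')\Big).$$

*Case (2).* Let the $D$-formula $\mathrm{Row}$ say that $\mathrm{Seq}$ holds, that there are at least two cells, that the first and last cells have the same address, and that some digit does not occur.

The first three conditions force $tW+1$ cells for some $t\ge1$. All three digits occur iff $t\ge2$. So $\mathrm{Row}$ describes the traces that satisfy $\mathrm{Seq}$ and have exactly $W+1$ cells. It places no condition on dominoes.

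Let the $D$-formula $\mathrm{Match}$ say that the first and last dominoes are related by $V$, or that one of them is $*$. Put

$$\mathrm{Vert}=[D]\big(\langle\bar D\rangle\mathrm{Row}\to\langle\bar D\rangle(\mathrm{Row}\wedge\mathrm{Match})\big).$$

Suppose that cells $j$ and $j+W$ violate $V$. The subtrace formed by cells $j,\dots,j+W$ has an extension satisfying $\mathrm{Row}$. Every such extension has exactly these cells, so it violates $\mathrm{Match}$. Thus $\mathrm{Vert}$ fails.

Conversely, suppose that $V$ is respected. Let a subtrace $\pi$ have an extension $\pi'$ satisfying $\mathrm{Row}$. If the first and last dominoes of $\pi'$ both lie in $\pi$, they are $W$ cells apart in the tiling, so $\mathrm{Match}$ holds. Otherwise, replace one that lies outside $\pi$ by $*$. The result is an extension of $\pi$ satisfying $\mathrm{Row}\wedge\mathrm{Match}$.

In both cases, $\mathrm{Til}\wedge\mathrm{Vert}$ has polynomial size and holds on some trace iff a tiling exists. Apply Lemma 4. ∎

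## 8 The classification

*Proof of Theorem 1.* Every good fragment has MC in PSPACE. For $\mathcal G_0$, $\mathcal G_1$ and the mirror of $\mathcal G_1$, expand the derived modalities and use Proposition 2(3). For the others, use Theorems 7 and 10.

**(1)** Let $\mathcal F$ not be good. If it missed both $\mathrm{Cut}_\ell$ and $\mathrm{Cut}_r$, it would be contained in $\mathcal G_0$.

Suppose that it meets exactly one of them, say $\mathrm{Cut}_r$. Then $\mathcal F\subseteq\mathcal G_2\cup\{A\}$, so $A\in\mathcal F$. Also $\mathcal F$ meets $\mathrm{Grow}_\ell$, since otherwise $\mathcal F\subseteq\mathcal G_1$. Theorem 15(2) gives hardness. All modalities of $\mathcal F$ are compositions of those of $A\bar AB\bar B\bar E$, so Proposition 2(5) gives membership.

Now suppose that $\mathcal F$ meets both $\mathrm{Cut}_\ell$ and $\mathrm{Cut}_r$. The complement of $\mathcal G_3$ is $\mathrm{Look}_\ell\cup\mathrm{Grow}_\ell$, so $\mathcal F$ meets this set. Symmetrically, it meets $\mathrm{Look}_r\cup\mathrm{Grow}_r$. If it meets $\mathrm{Look}_r$ and $\mathrm{Grow}_\ell$, or $\mathrm{Look}_\ell$ and $\mathrm{Grow}_r$, then Theorem 15(2) applies. Two cases remain.

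- $\mathcal F$ meets both Look sets and neither Grow set. Then it contains neither $O$ nor $\bar O$. So it contains $D$ or both $B$ and $E$, and it meets $\{\bar A,B\}$ and $\{A,E\}$. Theorem 16(1) applies.
- $\mathcal F$ meets both Grow sets and neither Look set. Then it contains $D$, and it contains $\bar D$ or both $\bar B$ and $\bar E$. Theorem 16(2) applies.

Since $\mathbf{AEXP}_{pol}\subseteq\mathrm{EXPSPACE}$, this proves (1).

**(2)** Hardness follows from Proposition 2(4) and Theorem 15(1).

**(3)** No good fragment contains both $B$ and $E$. So, up to mirroring, $\mathcal F\subseteq\{A,\bar A,L,\bar L,B\}$. The first two cases are Proposition 2(1) and 2(2). In the third case, $LB\subseteq\mathcal F\subseteq\bar AL\bar LB$. In the fourth, $\mathcal F$ is contained in $A\bar AL\bar L$ or in $\bar A\bar LB$, and it defines $L$ or $\bar L$. Theorems 12 and 13 settle these two cases. ∎

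The same reductions give the border when the atoms are regular expressions over state labels, as in [19] and [1, Chapter 7]. Both end states are then always visible.

**Corollary 17.** *With regular expressions as atoms, MC for $\mathcal F$ is PSPACE-complete if $\mathcal F$ or its mirror is contained in $\mathcal G_0$ or $\mathcal G_1$. Otherwise it is $\mathbf{AEXP}_{pol}$-hard.*

*Proof.* PSPACE-hardness for the empty fragment, and membership for $A\bar AB\bar B$ and its mirror, are proved in [1, Section 7.4].

For $\mathcal G_0$, describe a trace by its end states and the relation that its label sequence induces on the states of each expression's NFA. This is the summary of [1, Section 7.3.1]. It has polynomial size, it determines atoms and tests, and it can be updated when a state is added at either end. Thus $\bar B$, $\bar E$ and the endpoint problem become reachability questions on summaries. Nested uses of Savitch's algorithm solve them in polynomial space, and neighbourhood modalities are eliminated as in Lemma 3.

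Regular expressions define homogeneous letters and both endpoint tests. So Theorems 15(2) and 16(1) no longer need a modality that inspects an end state. A fragment outside the stated ones meets $\mathrm{Cut}_r$ and $\mathrm{Grow}_\ell$, or meets $\mathrm{Cut}_\ell$ and $\mathrm{Grow}_r$, or contains $D$, or contains both $B$ and $E$. In each case one of these two theorems applies. ∎

## 9 Related work

The programme of classifying HS fragments, and the results in Proposition 2, are due to Bozzelli, Molinari, Montanari, Peron and Sala [1, 4, 5, 6]. Later work proved PSPACE-completeness for $BD$ and $DE$ under homogeneity [7, 8]. Theorem 10 extends the MC upper bounds for $D$, $BD$ and $DE$. Its use of rows descends from the compass-structure method of those papers.

Bozzelli, Montanari and Peron [10] gave a uniform alternating MC algorithm and analysed its certificates. Finite satisfiability under homogeneity is EXPSPACE-complete for $ABD$ [9] and for $BE$ [11]. MC for $ABD$ is listed as future work in [9], and Theorem 16 gives its EXPSPACE-hardness.

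The $O(\log^2n)$ query bound for $A\bar A$ in [5] rests on Schnoebelen's oracle circuits [12], which build on Gottlob's NP trees [13]. Theorem 12 also balances a tree. It saves a factor of $\log\log n$ because a query reads one predetermined bit of each child, so logarithmically many children can be tabulated at once. We know of no earlier natural complete problem for $\mathbf P^{\mathbf{NP}[O(\log^2n/\log\log n)]}$.

Addressing a position by successive first occurrences of letters, as in Section 6, is the idea behind turtle programs [17]. The formulas of Section 7 are movable rulers in the sense of Stockmeyer [18].

## 10 Conclusions

Unless $\mathrm{PSPACE}=\mathbf{AEXP}_{pol}$, exactly seven fragments of HS are maximal among those with MC in PSPACE under homogeneity. We have determined the complexity of every fragment below them.

The two gaps of [1] are closed as follows. For $A$, $\bar A$, $A\bar A$, $\bar AB$ and $AE$, neither of the earlier bounds is tight, unless the corresponding class coincides with $\mathbf P^{\mathbf{NP}[O(\log^2n/\log\log n)]}$. For $A\bar AB\bar B\bar E$, homogeneity gives no saving over regular expressions. It does give one as soon as $A$ is dropped, since MC for $\bar AB\bar B\bar E$ is then in PSPACE.

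We have not determined the exact complexity of the hard fragments that can shorten a trace at both ends. We have also considered only the state-based semantics, and the border may lie elsewhere under the computation-tree and trace-based variants of [1, Chapter 6].

## References

[1] A. Molinari. *Model Checking: the Interval Way*. PhD thesis, University of Udine, 2019. arXiv:1901.03880.

[2] J. Y. Halpern and Y. Shoham. A propositional modal logic of time intervals. *J. ACM* 38(4), 1991.

[3] A. Molinari, A. Montanari, A. Murano, G. Perelli and A. Peron. Checking interval properties of computations. *Acta Informatica* 53, 2016.

[4] L. Bozzelli, A. Molinari, A. Montanari, A. Peron and P. Sala. Which fragments of the interval temporal logic HS are tractable in model checking? *Theoretical Computer Science* 764, 2019.

[5] L. Bozzelli, A. Molinari, A. Montanari, A. Peron and P. Sala. Model checking for fragments of the interval temporal logic HS at the low levels of the polynomial time hierarchy. *Information and Computation* 262, 2018.

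[6] L. Bozzelli, A. Molinari, A. Montanari, A. Peron and P. Sala. Satisfiability and model checking for the logic of sub-intervals under the homogeneity assumption. *Logical Methods in Computer Science* 18(1), 2022.

[7] L. Bozzelli, A. Montanari, A. Peron and P. Sala. On a temporal logic of prefixes and infixes. *MFCS*, 2020.

[8] L. Bozzelli, A. Montanari, A. Peron and P. Sala. PSPACE-completeness of the temporal logic of sub-intervals and suffixes. *TIME*, 2021.

[9] L. Bozzelli, A. Montanari, A. Peron and P. Sala. The addition of temporal neighborhood makes the logic of prefixes and sub-intervals EXPSPACE-complete. arXiv:2202.07881.

[10] L. Bozzelli, A. Montanari and A. Peron. Complexity analysis of a unifying algorithm for model checking interval temporal logic. *Information and Computation* 280, 2021.

[11] D. Della Monica, A. Montanari, G. Puppis and P. Sala. The logic of prefixes and suffixes is elementary under homogeneity. *LICS*, 2023. arXiv:2304.11483.

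[12] P. Schnoebelen. Oracle circuits for branching-time model checking. *ICALP*, 2003.

[13] G. Gottlob. NP trees and Carnap's modal logic. *J. ACM* 42(2), 1995.

[14] L. A. Hemachandra. The strong exponential hierarchy collapses. *J. Computer and System Sciences* 39(3), 1989.

[15] J. Castro and C. Seara. Characterizations of some complexity classes between $\Theta_2^p$ and $\Delta_2^p$. *STACS*, 1992.

[16] M. W. Krentel. The complexity of optimization problems. *J. Computer and System Sciences* 36(3), 1988.

[17] T. Schwentick, D. Thérien and H. Vollmer. Partially-ordered two-way automata: a new characterization of DA. *DLT*, 2001.

[18] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.

[19] A. Lomuscio and J. Michaliszyn. Model checking multi-agent systems against epistemic HS specifications with regular expressions. *KR*, 2016.
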